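\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Img}{\mathrm{Im}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The Johnson image outside the stable range]
{The Johnson image in symplectic derivation Lie algebras outside the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B40, Secondary 57K20}
\keywords{Johnson homomorphism, derivation Lie algebra, symplectic representation, stable range}

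\begin{document}

\begin{abstract}
We study how the rational Johnson image in the symplectic derivation Lie algebra $\h_{g,1}$ depends on the genus $g$.

First we give explicit linear equations which define the stable Johnson image in every degree. A solution in genus $g\geq 2$ with no $\Sp$-invariant component is already in the Johnson image of genus $g+1$, however large its degree is. Second we show that the $\Sp$-invariant part of the image in degree $2k$ is stable for $g\geq k+1$, which is within one of the optimal bound for odd $k$. Finally we prove that the whole image in degree $k\geq 3$ is stable exactly from $g=k$ on. The previously known range was $g\geq 3k$.
\end{abstract}

\maketitle

\section{Introduction and statements of the main results}

All modules in this paper are over $\Q$. Let $H_g$ be the first homology of the surface $\Sigma_{g,1}$ of genus $g$ with one boundary component. We choose symplectic bases $x_1,y_1,\dots,x_g,y_g$, with $x_i\cdot y_i=1$, so that $H_g\subset H_G$ for $g\leq G$. Write $\cL(X)$ for the free Lie algebra on a vector space $X$, and $\h_{g,1}(k)\subset H_g\otimes\cL(H_g)(k+1)$ for the space of symplectic derivations of $\cL(H_g)$ of degree $k$. It contains the image $\Img\tau_{g,1}(k)$ of the $k$-th Johnson homomorphism, and $\Img\tau_{g,1}(k)\subset\Img\tau_{G,1}(k)$. We denote irreducible representations of $\Sp=\Sp(H_g)$ by Young diagrams $[\mu]$, where $\mu$ has $|\mu|$ boxes and $h(\mu)$ rows.

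Morita, Sakasai and Suzuki \cite{mss} decomposed the invariant part $\h_{g,1}(2k)^{\Sp}$ orthogonally and found its exact stable range, which is $g\geq k$ for odd $k$ and $g\geq k-1$ for even $k$. They also determined the structure of $\h_{g,1}$, including the Johnson image, up to degree $6$ \cite[Theorems 1.1, 1.2 and 1.7]{mss}. For the Johnson image in arbitrary degree $k$, they proved that the summands with $k+2$ boxes belong to it if $g\geq k+3$, and that its invariant part is constant in a normalized basis for large $g$ \cite[Theorems 5.4 and 6.5]{mss}.

Later work has concentrated on large genus. Patzt \cite{patzt} proved representation stability. Conant \cite{conant} extended the trace of Enomoto and Satoh \cite{es} to higher loop orders, and Kupers and Randal-Williams \cite{krw} proved the stable Koszul property of the Torelli Lie algebra. The strongest result known to us is that of Naef and Willwacher \cite{nw}, based on \cite{fnw}. For $g\geq 3k$, they identified $\Img\tau_{g,1}(k)$ with the common kernel of the differentials of a spectral sequence of graph complexes, and they gave a formula for the irreducible decomposition of the cokernel. (Their graph cohomology is concentrated in degree zero for $g\geq k+2$, but its identification with the Johnson image is obtained for $g\geq 3k$.)

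Our first result has no condition relating the genus to the degree. To state it, let $F(X)$ be the space of Lie spiders with legs in $X$. It is spanned by symmetric bilinear symbols $\la u,v\ra$, where $u,v\in\cL(X)$, subject to $\la[u,v],w\ra=\la u,[v,w]\ra$. Derivations of $\cL(X)$ act on it. Add one letter $z$ to $H_g$, and for $u\in H_g$ define a derivation $\Delta_u$ of $\cL(H_g\oplus\Q z)$ by
$$
\Delta_u(v)=(u\cdot v)\,z\quad(v\in H_g),\qquad \Delta_u(z)=[z,u].
$$
For $w=[u_1,[u_2,\dots,[u_{n-1},u_n]\cdots]]$ with $u_i\in H_g$, set
\begin{equation}\label{eq:E}
E(w)=\Delta_{u_1}\cdots\Delta_{u_{n-1}}\la z,u_n\ra-\la z,w\ra .
\end{equation}
We will see that this defines a linear map $E:\cL(H_g)\to F(H_g\oplus\Q z)$. Put
$$
\e_g(k)=\{\xi\in\h_{g,1}(k);\ E(\xi(v))=0\ \text{for all } v\in H_g\}.
$$

\begin{thm}\label{thm:one}
Let $g\geq 2$, $k\geq 2$ and $\xi\in\h_{g,1}(k)$.

$\mathrm{(i)}$ We have $\xi\in\Img\tau_{G,1}(k)$ for some $G\geq g$ if and only if $\xi\in\e_g(k)$.

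$\mathrm{(ii)}$ Assume that the $\Sp$-invariant component of $\xi$ is zero, as is always the case for odd $k$. Then the conditions in $\mathrm{(i)}$ are equivalent to
$$
\xi\in\Img\tau_{g+1,1}(k).
$$

$\mathrm{(iii)}$ For $g=2$ and $k=7$, statement $\mathrm{(ii)}$ becomes false if $g+1$ is replaced by $g$.
\end{thm}

\begin{example}
The term $\la z,w\ra$ in \eqref{eq:E} cancels the only term in which no intersection number appears. Hence $E$ vanishes on $\cL(V)$ for any isotropic subspace $V$. It also vanishes in degree $3$, while
$$
E([u_1,[u_2,[u_3,u_4]]])=(u_1\cdot u_4)\la z,[u_2,[u_3,z]]\ra-(u_1\cdot u_3)\la z,[u_2,[u_4,z]]\ra .
$$
\end{example}

The next result is a counterpart, for the Johnson image, of the stable range theorem of \cite{mss}. Let $\cK$ be the map which assigns to a tensor all of its complete contractions. It is injective on $\Sp$-invariant tensors.

\begin{thm}\label{thm:inv}
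$\mathrm{(i)}$ If $k\geq 2$ and $g\geq k+1$, then $(\Img\tau_{g,1}(2k))^{\Sp}=\e_g(2k)^{\Sp}$, and the image of this space under $\cK$ does not depend on $g$.

$\mathrm{(ii)}$ For every odd $k\geq 3$ we have
$$
\dim(\Img\tau_{k-1,1}(2k))^{\Sp}<\dim(\Img\tau_{k,1}(2k))^{\Sp}.
$$
\end{thm}

Thus the description in a normalized basis given in \cite[Theorem 6.5]{mss} is constant for $g\geq k+1$. The range provided by \cite{nw} is $g\geq 6k$.

For a non-empty Young diagram $\mu$, let $\mu^-$ be the diagram obtained by deleting the last box of its last row.

\begin{thm}\label{thm:range}
$\mathrm{(i)}$ Let $k\geq2$ and $|\mu|=k+2-2r>0$. In the range
$$
g\geq\max\{3,\ h(\mu^-)+r+1\},
$$
the modules $\Img\tau_{g,1}(k)$ and $\e_g(k)$ have the same $[\mu]$-isotypical component, and its multiplicity does not depend on $g$.

$\mathrm{(ii)}$ If $g\geq k\geq 3$, then $\Img\tau_{g,1}(k)=\e_g(k)$, and the irreducible decompositions of this module and of $\h_{g,1}(k)/\Img\tau_{g,1}(k)$ do not depend on $g$.

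$\mathrm{(iii)}$ The bound $g\geq k$ in $\mathrm{(ii)}$ is optimal for every $k\geq3$.
\end{thm}

In particular the formula of \cite[Theorem 2]{nw} for the Johnson cokernel holds for all $g\geq k\geq 3$, and so extends the degree $6$ determination of \cite{mss} to all degrees in the optimal range. The case $r=0$ of (i) says that every summand $[\mu]$ with $k+2$ boxes lies in the Johnson image once $g\geq\max\{3,h(\mu^-)+1\}$. This replaces the bound $k+3$ of \cite[Theorem 5.4]{mss} by one which depends only on the number of rows.

\begin{remark}
One would like to know whether $\Img\tau_{g,1}(k)=\e_g(k)$ for all $g\geq 3$ and all $k\geq2$. The equality fails for $g=2$, and we do not decide it for $3\leq g<k$. Nor do we know whether the assumption on the invariant component can be removed from Theorem \ref{thm:one} (ii).
\end{remark}

In Section 2 we construct a Lie algebra version of pushing one side of a non-separating curve around the rest of the surface, and in Section 3 we deduce Theorem \ref{thm:one}. The use of a spare handle is familiar from the proof of \cite[Theorem 5.4]{mss}. The point here is that a single one suffices in all degrees. Section 4 contains the representation theory we need. The stable ranges are proved in Section 5 and the lower bounds in Section 6. Graph complexes are used only to treat the invariant component in Theorem \ref{thm:one} (i), and hence to identify the invariant part of the Johnson image with that of $\e_g$.

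\section{Lie spiders and the pushing homomorphism}

We begin with standard facts (see \cite{kontsevich} and \cite[Section 5]{mss}). Let $\{e_i\}$ be a basis of $X$. For a spider $f$, let $\partial_{e_i}f\in\cL(X)$ be the sum, over the legs labelled $e_i$, of the Lie words obtained by taking that leg as the root. We regard $f$ as the tensor $\sum e_i\otimes\partial_{e_i}f$. This embeds $F(X)$ in the tensor algebra, and $\la e_i,w\ra$ becomes the sum of the cyclic permutations of $e_i\otimes w$.

If $H$ is symplectic, the spiders in $F(H)$ with $k+2$ legs form the space $\h(H)(k)$ of symplectic derivations of degree $k$, by means of
$$
f(v)=\sum_i(e_i\cdot v)\,\partial_{e_i}f\quad(v\in H).
$$
The bracket $[f,f']$ is the result $f(f')$ of applying the derivation $f$ to the spider $f'$. We have $\h(H)(0)=\mathfrak{sp}(H)$ and $\h(H)(1)=\wedge^3H$.

Let $\m(H)$ be the Lie subalgebra generated by these two pieces, and put $\m_g=\m(H_g)$. For $k\geq1$, the space $\m(H)(k)$ is spanned by iterated brackets of elements of degree $1$. Hain \cite{hain} proved that
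$$
\Img\tau_{g,1}(k)=\m_g(k)\qquad(g\geq 3,\ k\geq 1).
$$

Now fix $H$ and let $H^+=H\oplus\Q a\oplus\Q b$ be its orthogonal sum with a plane in which $a\cdot b=1$. We complete $\cL(H^+)$ and $\h(H^+)$ with respect to the degree. Write $D=\mathrm{ad}\,b$ and set
$$
\varphi(t)=\frac{t}{e^t-1},\qquad R=\varphi(D)a,\qquad \rho_u=\la R,u\ra\quad(u\in H).
$$
The series $R$ is well known from the elliptic KZB connection (see \cite{cee,hainkzb}), where it represents a non-separating curve. The formulae defining $\Delta_u$ are relations of the Lie algebra of a surface braid group (see \cite{ntu}). The next lemma connects the two.

\begin{lem}\label{lem:R}
For $u,v\in H$ we have $\rho_u(v)=(u\cdot v)R$ and $\rho_u(R)=[R,u]$.
\end{lem}

\begin{proof}
The first formula is immediate. For letters $p,q$ and a series $f=\sum f_{ij}s^it^j$, write $f\,[p,q]=\sum f_{ij}[D^ip,D^jq]$. Then $D$ acts as multiplication by $s+t$. By the Leibniz rule, a derivation with $b\mapsto\psi(D)p$ and $q\mapsto0$ satisfies
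\begin{equation}\label{eq:leib}
\theta(D)q\ \longmapsto\ \psi(s)\,\frac{\theta(s+t)-\theta(t)}{s}\,[p,q]
\end{equation}
for any series $\theta$. Taking the legs $a$ and $b$ of $\rho_u$ as roots, we find
$$
\rho_u(b)=\varphi(-D)u,\qquad \rho_u(a)=\frac{\varphi(t)-\varphi(-s)}{s+t}\,[u,a].
$$
Hence $\rho_u(R)=f\,[u,a]$, where, with $\chi(t)=1/(e^t-1)$,
\begin{align*}
f&=\varphi(s+t)\frac{\varphi(t)-\varphi(-s)}{s+t}+\varphi(-s)\frac{\varphi(s+t)-\varphi(t)}{s}\\
&=t\,\bigl\{\chi(t)\chi(s+t)+\chi(t)\chi(-s)-\chi(s+t)\chi(-s)\bigr\}.
\end{align*}
The identity $e^t=e^{s+t}e^{-s}$ is equivalent to
$$
\chi(t)\bigl(1+\chi(s+t)+\chi(-s)\bigr)=\chi(s+t)\chi(-s).
$$
Therefore $f=-\varphi(t)$, that is, $\rho_u(R)=-[u,R]$.
\end{proof}

Let $P$ be the Lie algebra homomorphism from $\cL(H)$ to the completion of $\h(H^+)$ with $P(u)=\rho_u$ for $u\in H$. We call it the \emph{pushing homomorphism}.

\begin{prop}\label{prop:P}
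The map $E$ is well defined. For $w\in\cL(H)$ we have $E(w)=0$ if and only if $P(w)=\la R,w\ra$.
\end{prop}

\begin{proof}
Let $\sigma$ be the substitution $z\mapsto R$, defined on $F(H\oplus\Q z)$. It is injective, because if we then put $b=0$ we have merely renamed $z$ as $a$. Lemma \ref{lem:R} says that $\sigma\circ\Delta_u=\rho_u\circ\sigma$. Hence $\sigma$ sends the right hand side of \eqref{eq:E} to $P(w)-\la R,w\ra$. Both claims follow.
\end{proof}

\begin{lem}\label{lem:comp}
If $\dim H\geq 4$, then every homogeneous component of $\rho_u$ belongs to $\m(H^+)$.
\end{lem}

\begin{proof}
Write $\m=\m(H^+)$. Suppose that $p\cdot p^*=1$ and that $W$ is an isotropic subspace orthogonal to $p$ and $p^*$. For $v\in W$, the derivation $\la[p,p^*],v\ra\in\m$ kills $W$ and sends $p$ and $p^*$ to $[p,v]$ and $[p^*,v]$. By induction on the degree of $w$, we obtain
\begin{equation}\label{eq:easy}
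\la p,w\ra\in\m,\qquad\la[p,p^*],w\ra\in\m\qquad(w\in\cL(W)).
\end{equation}

The coefficients of $\varphi$ vanish in odd degrees $\geq 3$, and the components of $\rho_u$ of degrees $0$ and $1$ lie in $\m$ by definition. So we have to prove that $\la D^{m+1}a,u\ra\in\m$ for odd $m$. We may assume that $u,u^*,c,d$ are part of a symplectic basis of $H$, with $u\cdot u^*=c\cdot d=1$. Put
$$
T_1=\la D^mc,[d,u]\ra,\quad T_2=\la c,[D^md,u]\ra,\quad T_3=\la c,[d,D^mu]\ra .
$$
By \eqref{eq:easy}, the elements $T_3$, $\la c,D^mu\ra$, $\la d,D^mu\ra$ and $\la[D^mc,c],u\ra$ lie in $\m$. Applying the element of $\mathfrak{sp}$ which sends $c$ to $d$ to the last of these, we obtain $T_1-T_2\in\m$. Next we have
$$
f=\la c,D^md\ra+\la u^*,D^mu\ra=-\bigl[\la u^*,d\ra,\la c,D^mu\ra\bigr]\in\m .
$$
Since $m$ is odd, $f(c)=D^mc$, $f(d)=D^md$ and $f(u)=-D^mu$. Hence $[f,\la c,[d,u]\ra]=T_1+T_2-T_3$ lies in $\m$. It follows that $T_2\in\m$.

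Finally, the derivation $\la Da,c\ra\in\m$ sends $d$ to $Da$, sends $b$ to $-Dc$, and kills $u$. By \eqref{eq:leib},
\begin{align*}
\bigl[\la Da,c\ra,\la d,D^mu\ra\bigr]
&=\la Da,D^mu\ra-\la d,D^m[c,u]\ra+\la d,[c,D^mu]\ra\\
&=-\la D^{m+1}a,u\ra-T_2-T_3 .
\end{align*}
This completes the proof.
\end{proof}

\section{Equations of the Johnson image}

The following two propositions are the main steps of the paper.

\begin{prop}\label{prop:nec}
For all $g$ and all $k\geq 2$ we have $\m_g(k)\subset\e_g(k)$.
\end{prop}

\begin{proof}
Take $H=H_g$ and put $N=\la R,R\ra$. Lemma \ref{lem:R} gives
$$
[\rho_u,N]=2\la[R,u],R\ra=0,\qquad P([u,v])=\la R,[u,v]\ra+(u\cdot v)N .
$$
Let $\delta\in\h(H)(1)$. It kills $a$ and $b$, hence also $R$ and $N$. For $v\in H$ we obtain
$$
\delta(P(v))=\la R,\delta(v)\ra\equiv P(\delta(v))\mod\Q N .
$$
Since $N$ commutes with the image of $P$, the Leibniz rule shows that $\delta(P(w))=P(\delta(w))$ for all $w$ of degree at least $2$. Since $\delta(N)=0$, it follows that
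$$
\delta_1\cdots\delta_k\,P(v)=P(\delta_1\cdots\delta_k\,v)\qquad(k\geq2)
$$
for any $\delta_i\in\h(H)(1)$. An element $\xi\in\m_g(k)$ is a linear combination of such compositions. Therefore $P(\xi(v))=\xi(P(v))=\la R,\xi(v)\ra$, and Proposition \ref{prop:P} applies.
\end{proof}

\begin{prop}\label{prop:suf}
Let $g\geq2$.

$\mathrm{(i)}$ If $w\in\cL(H_g)(k+1)$ and $E(w)=0$, then $\la x_{g+1},w\ra\in\m_{g+1}(k)$.

$\mathrm{(ii)}$ If $\xi\in\e_g(k)$, then $[\mathfrak{sp}(H_{g+1}),\xi]\subset\m_{g+1}(k)$.
\end{prop}

\begin{proof}
Take $H=H_g$, $a=x_{g+1}$ and $b=y_{g+1}$. By Lemma \ref{lem:comp}, every homogeneous component of $P(w)$ lies in $\m_{g+1}$. If $E(w)=0$, then $P(w)=\la R,w\ra$, whose component of degree $k$ is $\la a,w\ra$. This proves (i).

For $\xi\in\e_g(k)$ and $v\in H_g$, part (i) gives
$$
[\xi,\la a,v\ra]=\la a,\xi(v)\ra\in\m_{g+1}.
$$
The same holds with $b$ in place of $a$, by symmetry. The elements $\la a,v\ra$ and $\la b,v\ra$ generate $\mathfrak{sp}(H_{g+1})$, and $\m_{g+1}(k)$ is a module over it. Hence (ii) follows.
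\end{proof}

To handle the invariant component we quote the following from \cite[Sections 3.2 and 3.3]{nw}.

\begin{thm}[Naef--Willwacher]\label{thm:nw}
Let $k\geq2$. There is a filtration $\h_{g,1}(k)=Z^0_g\supset Z^1_g\supset\cdots$ in which $Z^\ell_g$ is the kernel of an $\Sp$-equivariant map
$$
ES_\ell:Z^{\ell-1}_g\to Y_\ell\otimes_{\mathfrak{S}_m}H_g^{\otimes m},\qquad m=k+2-2\ell .
$$
Here $Y_\ell$ is the degree $1$ cohomology of the complex of $\ell$-loop graphs with $m$ hairs, which does not depend on $g$. If $g\geq3k$, then $\bigcap_\ell Z^\ell_g=\Img\tau_{g,1}(k)$.
\end{thm}

The maps $ES_\ell$ are the connecting homomorphisms for the filtration by loop order of the graph complex $\mathsf{GC}_{(g),1}$. This is a filtered subcomplex of $\mathsf{GC}_{(G),1}$, so they commute with the inclusions $H_g\subset H_G$.

The graphs without hairs form Kontsevich's complex $\mathsf{GC}_2$, with degrees shifted by $3$: the tetrahedron has degree $3$ in \cite{nw} and degree $0$ in $\mathsf{GC}_2$. So for $m=0$ the space $Y_\ell$ is a part of $H^{-2}(\mathsf{GC}_2)$. It is zero, because $\mathsf{GC}_2$ has no cohomology in negative degrees \cite[Theorem 1.1]{willwacher}.

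\begin{proof}[Proof of Theorem $\ref{thm:one}$]
Formula \eqref{eq:E} does not involve the genus, so $\e_g(k)=\h_{g,1}(k)\cap\e_G(k)$. If $\xi\in\Img\tau_{G,1}(k)$, we may assume that $G\geq3$, and then $\xi\in\e_g(k)$ by Proposition \ref{prop:nec}.

Conversely let $\xi\in\e_g(k)$. By Proposition \ref{prop:suf} (ii), we can write $\xi=\xi'+\xi''$, where $\xi'\in\m_{g+1}(k)$ has no invariant component and $\xi''$ is $\Sp(H_{g+1})$-invariant. Under the assumption of (ii) we have $\cK(\xi)=0$. Hence $\cK(\xi'')=0$ and $\xi''=0$. This proves (ii).

To finish (i), choose $G>g$ with $G\geq3k$. We show by induction that $\xi\in Z^\ell_g$ for all $\ell$. Suppose that $\xi\in Z^{\ell-1}_g$. Proposition \ref{prop:suf} (ii), applied in genus $G-1$, gives $[\mathfrak{sp}(H_G),\xi]\subset Z^\ell_G$. Hence $ES_\ell(\xi)$ is an $\Sp(H_G)$-invariant tensor all of whose factors lie in the proper subspace $H_g$. If $m>0$, such a tensor is zero because $H_G$ is irreducible. If $m=0$, it is zero because $Y_\ell=0$. Thus $\xi$ lies in every $Z^\ell_g\subset Z^\ell_G$, and so in $\Img\tau_{G,1}(k)$.

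Finally we prove (iii). The module $\h_{2,1}(7)$ contains $[63]$ by \cite[Table 8]{mss}. Its highest weight vector is a spider in $x_1,x_2$, so it lies in $\e_2(7)$. On the other hand, the hyperelliptic involution is central in the mapping class group of the closed surface of genus $2$ and acts on $H_2$ by $-1$. Hence the Johnson image of this closed surface vanishes in odd degrees. Therefore $\Img\tau_{2,1}(7)$ lies in the kernel of the projection $\h_{2,1}(7)\to\h_2(7)$ to the derivation algebra of the closed surface. This kernel is isomorphic to $\mathfrak{j}_{2,1}(7)\oplus\cL_2(7)$ in the notation of \cite[Theorem 1.6]{mss}, and all of its diagrams have at most $7$ boxes \cite[Theorem 4.3]{mss}. So it does not contain $[63]$.
\end{proof}

\section{Contractions and highest weight vectors}

Let $V_g\subset H_g$ be spanned by $x_1,\dots,x_g$, so that $\GL(V_g)\subset\Sp(H_g)$. For $2r\leq n$ define
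$$
K_r:H_g^{\otimes n}\to\bigoplus_CV_g^{\otimes(n-2r)},
$$
where $C$ runs over the sets of $r$ disjoint pairs in $\{1,\dots,n\}$. The $C$-component contracts the factors along $C$ and then puts all $y_i=0$. The map $K_r$ is $\GL(V_g)$-equivariant and commutes with the inclusions $H_g\subset H_G$. For $n=2r$ it is $\cK$.

If $M$ is a module over $\Sp(H_g)$ or $\GL(V_g)$, we write $M^\nu$ for its space of highest weight vectors of weight $\nu$. In the target of $K_r$, such vectors involve only $x_1,\dots,x_{h(\nu)}$. So being a highest weight vector there does not depend on $g\geq h(\nu)$.

\begin{lem}\label{lem:hw}
Let $M\subset H_g^{\otimes n}$ be an $\Sp$-submodule, and let $|\nu|=n-2r$ and $h(\nu)\leq g$. Then $K_r:M^\nu\to K_r(M)^\nu$ is an isomorphism.
\end{lem}

\begin{proof}
The common kernel of the contractions on $H_g^{\otimes j}$ contains only diagrams with $j$ boxes \cite[Section 17.3]{fh}. So a non-zero element of $M^\nu$ has a non-zero $r$-fold contraction. This has weight $\nu$ and $|\nu|$ factors, so it contains no $y_i$. Hence $K_r$ is injective on $M^\nu$.

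Next, $K_r$ factors through the coinvariants of the subalgebra of $\mathfrak{sp}$ spanned by the $\la y_i,y_j\ra$. The coinvariants of an irreducible module $[\nu']$ form the irreducible $\GL(V_g)$-module of highest weight $\nu'$. Surjectivity follows.
\end{proof}

By a \emph{contraction operator} we mean a linear combination, with coefficients independent of $g$, of maps $H_g^{\otimes n}\to H_g^{\otimes(n-2s)}$ which contract $s$ pairs of factors and permute the others. In each degree, $E$ is the restriction of a family of contraction operators, indexed by the number and the positions of the letters $z$.

\begin{lem}\label{lem:transfer}
Let $Q_g=\epsilon H_g^{\otimes n}$ for an idempotent $\epsilon\in\Q[\mathfrak{S}_n]$, and let $M_g\subset Q_g$ be the common kernel of a fixed family of contraction operators. Let $|\nu|=n-2r$ and $g\geq h(\nu)$. Assume one of the following conditions:

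$\mathrm{(a)}$ $g\geq h(\nu)+r$;

$\mathrm{(b)}$ every Schur functor occurring in $Q$ has at most $g+1$ rows;

$\mathrm{(c)}$ $\nu$ is empty and every Schur functor occurring in $Q$ has at most $2g+1$ rows.

\noindent
Then $K_r(M_G)^\nu=K_r(M_g)^\nu$ for all $G\geq g$.
\end{lem}

\begin{proof}
We first treat $M=Q$. A monomial of weight $\nu$ involves at most $r$ indices greater than $h(\nu)$. Renumbering these indices does not change its image under $K_r\circ\epsilon$. This settles case (a).

In the other cases it is enough, by Lemma \ref{lem:hw}, to compare multiplicities. The $\Sp(H_g)$-character of the Schur functor of shape $\lambda$ is a combination, with coefficients independent of $g$, of universal characters indexed by diagrams $\nu'\subset\lambda$. Such a universal character is the character of $[\nu']$ if $h(\nu')\leq g$, and is zero if $h(\nu')=g+1$ \cite{kt}. This settles (b). The same Schur functor has a one-dimensional space of invariants if all columns of $\lambda$ have even length at most $2g$, and has no invariants otherwise. This settles (c).

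Now let $\xi\in M_G^\nu$. We have just seen that $K_r(\xi)=K_r(\xi')$ for some $\xi'\in Q_g^\nu$. Let $\Theta$ be a member of the family, contracting $s$ pairs. If $s>r$, then $\Theta\xi'=0$ because of its weight. If $s\leq r$, then $K_{r-s}\circ\Theta$ factors through $K_r$, so that $K_{r-s}(\Theta\xi')=K_{r-s}(\Theta\xi)=0$. Lemma \ref{lem:hw} then gives $\Theta\xi'=0$. Hence $\xi'\in M_g$.
\end{proof}

\begin{lem}\label{lem:rows}
Let $k\geq2$. The Schur functors occurring in $\cL(k+1)$ or in $\h(k)$ have at most $k$ rows. Furthermore, on the spiders in $F(V_k)$ with $k+2$ legs, the map
$$
\alpha:V_k^{\otimes(k+2)}\to V_k\otimes\wedge^kV_k\otimes V_k
$$
which antisymmetrizes the middle factors is non-zero. In particular some Schur functor in $\h(k)$ has exactly $k$ rows.
\end{lem}

\begin{proof}
Lie elements of degree at least $3$ vanish in the exterior algebra. So $[1^{k+1}]$ does not occur in $\cL(k+1)$. The multilinear part of $\h(k)$, restricted to $\mathfrak{S}_{k+1}$, is that of $\cL(k+1)$. Hence neither $[1^{k+2}]$ nor $[21^k]$ occurs in $\h(k)$.

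In $k+2$ variables, $\alpha$ does not vanish on
$$
\la x_{k+1},[x_1,[x_2,\dots,[x_k,x_{k+2}]\cdots]]\ra,
$$
as the terms beginning with $x_{k+1}$ and ending with $x_{k+2}$ show. So $\alpha$ is non-zero on some Schur functor in $\h(k)$. This has at most $k$ rows, and hence $\alpha$ remains non-zero in $k$ variables. It has at least $k$ rows because it also occurs in the target.
\end{proof}

\section{Stable ranges of the Johnson image}

\begin{proof}[Proof of Theorem $\ref{thm:inv}$ $\mathrm{(i)}$]
We first show that
\begin{equation}\label{eq:inv}
\cK(\m_G(2k))\subset\cK(\m_{k+1}(2k))\qquad(G\geq k+1).
\end{equation}
The space $\m_G(2k)$ is spanned by brackets $[\xi,\la v,[u,u']\ra]$, where $\xi\in\m_G(2k-1)$ and $u,u',v\in H_G$. We may assume that $v\cdot u=v\cdot u'=0$, because among any three basis vectors there is one which is orthogonal to the other two.

Put $a=x_{G+1}$ and $b=y_{G+1}$. The element $\la a,v\ra\in\mathfrak{sp}(H_{G+1})$ sends $\la b,[u,u']\ra$ to $\la v,[u,u']\ra$, and sends $\xi$ to $-\la a,w\ra$ with $w=\xi(v)$. Since $\cK$ is invariant, we obtain
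$$
\cK\bigl([\xi,\la v,[u,u']\ra]\bigr)=\cK\bigl([\la a,w\ra,\la b,[u,u']\ra]\bigr).
$$
The right hand side consists of linear combinations of complete contractions of $a\otimes w\otimes b\otimes u\otimes u'$. Those which do not pair $a$ with $b$ vanish. So it is a linear function of $\cK(w\otimes u\otimes u')$, and this function does not depend on the genus.

By Proposition \ref{prop:nec} we have $E(w)=0$. Apply Lemma \ref{lem:transfer} (c) in genus $k$ to the kernel of $E\otimes1\otimes1$ on $\cL(2k)\otimes H^{\otimes2}$. This is allowed because, by Lemma \ref{lem:rows}, its Schur functors have at most $2k+1$ rows. We obtain $w_i\in\cL(H_k)(2k)$ and $u_i,u_i'\in H_k$ such that
$$
E(w_i)=0,\qquad\cK\Bigl(\sum_iw_i\otimes u_i\otimes u_i'\Bigr)=\cK(w\otimes u\otimes u').
$$
By Proposition \ref{prop:suf} (i), the element
$$
\sum_i\bigl[\la x_{k+1},w_i\ra,\la y_{k+1},[u_i,u_i']\ra\bigr]
$$
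lies in $\m_{k+1}(2k)$. Its image under $\cK$ is that of the given bracket. This proves \eqref{eq:inv}.

Now let $g\geq k+1$. By Theorem \ref{thm:one} (i), for sufficiently large $G$ we have
$$
\m_{k+1}(2k)\subset\m_g(2k)\subset\e_g(2k)\subset\m_G(2k).
$$
By \eqref{eq:inv}, these four spaces have the same image under $\cK$. The claim follows from Lemma \ref{lem:hw}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:range}$ $\mathrm{(i)}$ and $\mathrm{(ii)}$]
Let $|\mu|=k+2-2r>0$ and put $h=h(\mu)$. Assume that $g\geq3$ and $g-1\geq h(\mu^-)$, so that $h\leq g$. Assume also that
\begin{equation}\label{eq:hyp}
g-1\geq h(\mu^-)+r\quad\text{or}\quad g\geq k .
\end{equation}
We will show that
\begin{equation}\label{eq:claim}
K_r(\e_G(k))^\mu\subset K_r(\m_g(k))\qquad(G\geq g).
\end{equation}

Let $\xi\in\e_G(k)^\mu$ and $\eta=K_r(\xi)$. Put $w=\partial_{x_h}\xi=\xi(y_h)$, so that $E(w)=0$. Since $\xi=\sum e_i\otimes\partial_{e_i}\xi$, we can read off $K_r(w)$ from $\eta$. Namely, we take the components in which the first factor is not contracted, and extract the coefficient of $x_h$ in that factor. As $\eta$ is a highest weight vector which contains no $x_j$ with $j>h$, this coefficient is either zero or a highest weight vector of weight $\mu^-$.

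By \eqref{eq:hyp} and Lemma \ref{lem:rows}, case (a) or (b) of Lemma \ref{lem:transfer} applies in genus $g-1$ to the kernel of $E$ on $\cL(k+1)$. Hence there is $w'\in\cL(H_{g-1})(k+1)$ with
$$
E(w')=0,\qquad K_r(w')=K_r(w).
$$
By Proposition \ref{prop:suf} (i), we have $\la x_g,w'\ra\in\m_g(k)$.

Let $e_{ij}\in\mathfrak{gl}(V)$ be the element which sends $x_j$ to $x_i$. Then $\la x_{G+1},w\ra=e_{G+1,h}\,\xi$, and its image under $K_r$ is $e_{G+1,h}\,\eta$. If $y_l$ does not occur in a Lie element $w''$, then $K_r(\la x_l,w''\ra)$ is obtained from $K_r(w'')$ by inserting the letter $x_l$, according to a rule which does not depend on $l$. Renaming $x_{G+1}$ as $x_g$, we therefore obtain
$$
K_r(\la x_g,w'\ra)=e_{g,h}\,\eta .
$$
If $h=g$, this is $\mu_h\eta$. If $h<g$, then applying $e_{h,g}$ to it gives $\mu_h\eta$. Since $K_r(\m_g(k))$ is a $\GL(V_g)$-module, \eqref{eq:claim} follows.

We have $\m_g(k)\subset\m_G(k)\subset\e_G(k)$. So \eqref{eq:claim} and Lemma \ref{lem:hw} show that the multiplicities of $[\mu]$ in these three modules are equal for all $G\geq g$. The first alternative of \eqref{eq:hyp} now gives (i).

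For (ii), let $g\geq k\geq3$. By Lemma \ref{lem:rows} and the branching rule quoted above, the decomposition of $\h_{g,1}(k)$ does not depend on $g$, and each of its diagrams $\mu$ has at most $k$ rows. If $\mu$ has exactly $k$ rows, then its last row has length $1$, because $2k>k+2$. Hence $h(\mu^-)\leq k-1\leq g-1$ for every non-empty $\mu$ which occurs, and the second alternative of \eqref{eq:hyp} applies. The trivial representation occurs only for even $k\geq4$. It is covered by Theorem \ref{thm:inv} (i), because $g\geq k/2+1$.
\end{proof}

\section{Lower bounds for the stable ranges}

Let $k\geq3$. Every spider in $F(V_k)$ with $k+2$ legs lies in $\e_k(k)$, since $V_k$ is isotropic. By Theorem \ref{thm:range} (ii), it therefore lies in $\m_k(k)$.

\begin{proof}[Proof of Theorem $\ref{thm:range}$ $\mathrm{(iii)}$]
By Lemma \ref{lem:rows}, these spiders include a highest weight vector whose diagram has $k$ rows. Thus $\Img\tau_{k,1}(k)$ has a summand with $k$ rows, and no such representation exists in genus $k-1$.
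\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:inv}$ $\mathrm{(ii)}$]
For $f\in\h(H)(n)$, define a matrix $J(f)$ with entries in $\wedge^nH$ as follows. The image of $f(e_j)$ under $H^{\otimes(n+1)}\to\wedge^nH\otimes H$ is $\sum_iJ(f)_{ij}\otimes e_i$. Let $f$ and $f'$ have odd degree $k\geq3$. Since Lie elements of degree at least $3$ vanish in the exterior algebra, the image of $f(f'(e_j))$ is
$$
\sum_{i,l}J(f')_{lj}\wedge J(f)_{il}\otimes e_i .
$$
The entries of $J(f)$ and $J(f')$ anticommute, so that
$$
\mathrm{tr}\,J([f,f'])=2\sum_{i,l}J(f')_{li}\wedge J(f)_{il}.
$$

Now take $H=H_k$ and $f\in F(V_k)$ of degree $k$. Then $f(x_j)=0$, and the image of $f(y_j)$ has the form
$$
x_1\wedge\dots\wedge x_k\otimes\sum_i\beta_{ij}x_i .
$$
By Lemma \ref{lem:rows}, the matrices $\beta$ which arise in this way form a non-zero $\GL(V_k)$-submodule of $V_k\otimes V_k$. So we can choose $f$ such that $\beta$ is non-zero and either symmetric or skew-symmetric. Let $f'$ be the image of $f$ under the symplectic automorphism $x_i\mapsto y_i$, $y_i\mapsto-x_i$. Then $[f,f']\in\m_k(2k)$, and
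$$
\mathrm{tr}\,J([f,f'])=-2\Bigl(\sum_{i,j}\beta_{ij}\beta_{ji}\Bigr)\,y_1\wedge\dots\wedge y_k\wedge x_1\wedge\dots\wedge x_k\neq0 .
$$

Compose $\mathrm{tr}\,J$ with the $k$-th exterior power of the intersection form. The result is a linear combination of complete contractions which is non-zero on $[f,f']$. It vanishes on $\h_{k-1,1}(2k)$, because $\wedge^{2k}H_{k-1}=0$. Hence the inclusion
$$
\cK(\Img\tau_{k-1,1}(2k))\subset\cK(\Img\tau_{k,1}(2k))
$$
is strict, and Lemma \ref{lem:hw} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cee} D.~Calaque, B.~Enriquez and P.~Etingof, \emph{Universal KZB equations: the elliptic case}, Algebra, arithmetic, and geometry, Vol.~I, Progr. Math. 269, Birkh\"auser, 2009, 165--266.

\bibitem{conant} J.~Conant, \emph{The Johnson cokernel and the Enomoto--Satoh invariant}, Algebr. Geom. Topol. 15 (2015), 801--821.

\bibitem{es} N.~Enomoto and T.~Satoh, \emph{New series in the Johnson cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. 14 (2014), 627--669.

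\bibitem{fnw} M.~Felder, F.~Naef and T.~Willwacher, \emph{Stable cohomology of graph complexes}, Selecta Math. 29 (2023).

\bibitem{fh} W.~Fulton and J.~Harris, \emph{Representation theory}, Graduate Texts in Math. 129, Springer, 1991.

\bibitem{hain} R.~Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997), 597--651.

\bibitem{hainkzb} R.~Hain, \emph{Notes on the universal elliptic KZB connection}, Pure Appl. Math. Q. 16 (2020), 229--312.

\bibitem{kt} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra 107 (1987), 466--511.

\bibitem{kontsevich} M.~Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gel'fand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 173--187.

\bibitem{krw} A.~Kupers and O.~Randal-Williams, \emph{On the Torelli Lie algebra}, Forum Math. Pi 11 (2023), e13.

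\bibitem{mss} S.~Morita, T.~Sakasai and M.~Suzuki, \emph{Structure of symplectic invariant Lie subalgebras of symplectic derivation Lie algebras}, Adv. Math. 282 (2015), 291--334.

\bibitem{nw} F.~Naef and T.~Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.

\bibitem{ntu} H.~Nakamura, N.~Takao and R.~Ueno, \emph{Some stability properties of Teichm\"uller modular function fields with pro-$l$ weight structures}, Math. Ann. 302 (1995), 197--213.

\bibitem{patzt} P.~Patzt, \emph{Representation stability for filtrations of Torelli groups}, Math. Ann. 372 (2018), 257--298.

\bibitem{willwacher} T.~Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), 671--760.

\end{thebibliography}

\end{document}
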